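# Supercritical fractional Neumann problems: radial solutions exist, but none is monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinti and Colasuonno stated that $(-\Delta)^su+u=f(u)$, with the nonlocal Neumann condition in a ball or an annulus, has a non-constant, radially monotone solution. We show that no such bounded solution exists, because a non-constant solution never approaches its extrema at the boundary. We then construct non-constant positive radial solutions by a different method, under a strictly weaker and optimal spectral condition. The result covers every $s\in(0,1)$, and for $s<1/2$ it covers powers up to the one-dimensional critical exponent. In the ball, the cone of monotone functions is replaced by a family of Nehari inequalities, one for each outer shell.

## 1. Introduction

Let $0<s<1$ and $n\ge1$. Let $\Omega\subset\mathbb R^n$ be a ball $\{|z|<R\}$ or an annulus $\{R_0<|z|<R\}$. We study

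$$(-\Delta)^su+u=f(u),\quad u\ge0\quad\text{in }\Omega,\qquad \mathcal N_su=0\quad\text{in }\mathbb R^n\setminus\overline\Omega,\tag{P}$$

where $\mathcal N_s$ is the nonlocal normal derivative of [DRV]. Put $k(z)=c_{n,s}|z|^{-n-2s}$, $Q=\mathbb R^{2n}\setminus(\Omega^c)^2$ and

$$\mathcal E(u,v)=\frac12\iint_Q(u(z)-u(z'))(v(z)-v(z'))\,k(z-z')\,dz\,dz',\qquad \mathcal E(u)=\mathcal E(u,u).$$

Let $H$ be the Hilbert space of functions on $\mathbb R^n$ with $\|u\|^2=\mathcal E(u)+\int_\Omega u^2<\infty$, and let $H_r$ be its radial subspace. As in [CC1], solutions are weak solutions: $u\in H$ solves $(-\Delta)^su=h$, $\mathcal N_su=0$ if

$$\mathcal E(u,v)=\int_\Omega hv\qquad\text{for all }v\in H.\tag{1}$$

We write $\inf u$ and $\sup u$ for the essential bounds over $\Omega$. The first positive radial eigenvalue is

$$\lambda_{\rm rad}=\min\Big\{\mathcal E(v):v\in H_r,\ \int_\Omega v=0,\ \int_\Omega v^2=1\Big\}.$$

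Let $\lambda_+\ge\lambda_{\rm rad}$ be the same minimum over functions that are radially non-decreasing in $\Omega$.

### Previous results

For the Laplacian in a ball, Serra and Tilli [ST] introduced the cone of non-decreasing radial functions. Bonheure, Noris and Weth [BNW] used it to find a non-constant solution, with no upper bound on the growth of $f$, when $f'(u_0)>1+\lambda_{\rm rad}$ at a fixed point $u_0$ of $f$.

For supercritical $f$ in (P), the strongest statements I know are the following two.

* **[CC1, Theorem 1.1].** Let $s>1/2$, $f\in C^{1,\gamma}$, $f(0)=0$, $f'(0)<1$ and $\liminf_{t\to\infty}f(t)/t>1$. Then each fixed point $u_0>0$ with $f'(u_0)>1+\lambda_+$ gives a non-constant, non-decreasing radial solution. In an annulus it also gives a non-increasing one.
* **[CC2, Theorem 1.4].** Let $s\le1/2$ and $f(t)=t^{q-1}$ with $2+\lambda_+<q<\frac{2-2s}{1-2s}$. Then there is a non-constant, non-decreasing radial solution in the ball.

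The solutions asserted in both papers are bounded. Whether $\lambda_+=\lambda_{\rm rad}$ is left open in [CC1, Section 5].

### New results

The first result shows that these statements need to be corrected.

**Theorem A.** *Let $\Omega$ be any bounded open set with Lipschitz boundary, and let $0<s<1$. Let $u$ solve (1) with $h\in L^\infty(\Omega)$, and suppose $u$ is bounded and non-constant in $\Omega$. Then there are $\varepsilon>0$ and a compact set $K\subset\Omega$ such that*

$$\inf u+\varepsilon\le u\le\sup u-\varepsilon\qquad\text{a.e. in }\mathbb R^n\setminus K.$$

**Corollary.** *In a ball or an annulus, for any continuous $f$, every bounded, radially monotone solution of (P) is constant. Moreover $\lambda_{\rm rad}<\lambda_+$.*

So the monotone solutions asserted in [CC1, CC2] do not exist. The gap is in the proof of the invariance of the cone, [CC1, Lemma 4.6]. That proof uses $\mathcal E(v,\varphi)\ge\mathcal E(\varphi)$ for $\varphi=(v-v(r))^+\mathbf 1_{\{R_0<|z|\le r\}}$. The underlying pointwise inequality fails when $\varphi(z)>0$, $|z'|>r$ and $v(z')>v(r)$. The existence proofs rest on that lemma, so existence also needs a new argument.

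Put $q_s=2/(1-2s)$ if $s<1/2$, and $q_s=\infty$ otherwise.

**Theorem B.** *Let $0<s<1$, let $\Omega$ be a ball or an annulus, and let $f\in C^1([0,\infty))$ with $f(0)=0$. Suppose that $u_0>0$ satisfies*

$$f(u_0)=u_0,\qquad f'(u_0)>1+\lambda_{\rm rad}.\tag{2}$$

*Let $u_-\in[0,u_0)$ and $u_+\in(u_0,\infty]$ be the neighbouring fixed points of $f$, with $u_+=\infty$ if there is none above $u_0$. Assume one of the following.*

* **(a)** *$u_+<\infty$.*
* **(b)** *$s>1/2$, and either $\Omega$ is an annulus or $n=1$.*
* **(c)** *For some $\kappa>1$, the function $(f(t)-t)/(t-u_-)^\kappa$ is non-decreasing on $(u_-,\infty)$. If $s\le1/2$, assume also $|f'(t)|\le C(1+t^{q-2})$ for some $q\in(2,q_s)$.*

*Then (P) has a bounded, non-constant radial solution with*

$$u_-<\inf u<u_0<\sup u<u_+.\tag{3}$$

*In cases (a) and (b) there are at least two such solutions, provided $f'(u_0)-1$ is not a radial eigenvalue.*

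By (3), different fixed points satisfying (2) give different solutions. For $s>1/2$ the solutions lie in $C^2(\Omega)$, by the interior bootstrap in [CC1, Lemma 3.6].

**Examples.** For $s>1/2$, none of the three cases bounds the growth of $f$. Case (c) contains the prototype $t^{q-1}-t^{r-1}$, $2\le r<q$, of [CC1] (take $\kappa=q-1$), and functions such as $t^2e^t$. For $f(t)=t^{q-1}$ we obtain a non-constant positive radial solution, for every $s$ and $n$, whenever

$$2+\lambda_{\rm rad}<q<q_s.$$

The lower bound is strictly below the one in [CC1, CC2]. For $s<1/2$, the upper bound on $q-2$ is twice the one in [CC2].

**Optimality of (2).** Suppose $f'(u_0)=1+\lambda_{\rm rad}$ and $f'<1+\lambda_{\rm rad}$ elsewhere, which is compatible with (a) and with (b). As in [CC1, Section 5], test with $u-\bar u$, where $\bar u$ is the mean of $u$ over $\Omega$. A bounded non-constant radial solution would give the contradiction

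$$(1+\lambda_{\rm rad})\int_\Omega(u-\bar u)^2\le\int_\Omega(f(u)-f(\bar u))(u-\bar u)<(1+\lambda_{\rm rad})\int_\Omega(u-\bar u)^2.$$

**What is not proved.** Two situations allowed by the hypotheses of [CC1] remain open. One is existence in a ball with $n\ge2$ when $u_+=\infty$ and (c) fails. The other is the second solution in an annulus when $f'(u_0)-1$ is a radial eigenvalue. By the Corollary, the conclusion of [CC1] is false in these situations too.

## 2. Preliminaries

We use three standard facts.

**(F1)** $H$ embeds compactly in $L^{2\chi}(\Omega)$ for some $\chi>1$, and $\|u-\bar u\|^2\le C\mathcal E(u)$. Composition with a Lipschitz function preserves $H$.

**(F2)** Let $S=\{r_1<|z|<r_2\}$, where $r_1>0$ or $n=1$. Let $[u]_S$ be the Gagliardo $H^s$ seminorm on $S$. On $S$, the spherical mean of the kernel between radii $r$ and $\rho$ is at least a constant times $|r-\rho|^{-1-2s}$. Hence radial functions obey the one-dimensional Sobolev embeddings.

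In particular, $H^s_{\rm rad}(S)$ embeds compactly in $L^q(S)$ for $2\le q<q_s$, and also for $q=\infty$ if $s>1/2$. For these $q$,

$$\|u-\bar u_S\|_{L^q(S)}\le C[u]_S,$$

where $\bar u_S$ is the mean over $S$. For $2<q<q_s$, interpolation gives $\beta>0$ such that

$$\|u\|_{L^q(S)}^2\le\varepsilon[u]_S^2+C\varepsilon^{-\beta}\|u\|_{L^2(S)}^2\qquad(0<\varepsilon\le1).\tag{4}$$

**(F3)** Testing (1) with functions supported outside $\overline\Omega$ gives

$$u(z)=\frac{\int_\Omega u(z')k(z-z')\,dz'}{\int_\Omega k(z-z')\,dz'}\qquad\text{for a.e. }z\notin\overline\Omega.$$

Write $v^\pm=\max(\pm v,0)$. For every $v\in H$,

$$\mathcal E(v,v^-)\le\mathcal E(v^+,v^-)=-\iint_Qv^-(z)\,v^+(z')\,k(z-z')\,dz\,dz'.\tag{5}$$

The next lemma is Moser's iteration.

**Lemma 1.** *Let $V\ge0$ satisfy*

$$\int_\Omega V\psi^2\le\varepsilon\mathcal E(\psi)+C\varepsilon^{-\beta}\int_\Omega\psi^2\qquad(\psi\in H_r,\ 0<\varepsilon\le1).\tag{6}$$

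*Let $u\in H_r$ satisfy $\mathcal E(u,v)\le\int_\Omega Vuv$ for all $v=u\min(|u|,M)^{2m-2}$ with $M>0$ and $m\ge1$. Then $u\in L^\infty(\Omega)$.*

*Proof.* Let $\Lambda(t)=t\min(|t|,M)^{m-1}$ and $\Theta(t)=t\min(|t|,M)^{2m-2}$. Then $(\Lambda')^2\le m\Theta'$ and $t\Theta(t)=\Lambda(t)^2$. By the Cauchy–Schwarz inequality, $\psi=\Lambda(u)$ satisfies

$$\mathcal E(\psi)\le m\,\mathcal E(u,\Theta(u))\le m\int_\Omega V\psi^2.$$

Apply (6) with $\varepsilon=1/(2m)$, then (F1), and let $M\to\infty$. This gives

$$\|u\|_{L^{2m\chi}}\le(Cm^{1+\beta})^{1/(2m)}\|u\|_{L^{2m}}.$$

Iterate with $m=\chi^j$, $j\ge0$. The product of the constants converges. ∎

Taking $V$ constant shows that radial eigenfunctions are bounded.

## 3. Proof of Theorem A and the Corollary

The mechanism is a logarithmic divergence at $\partial\Omega$. It was found at the level of kernels by Abatangelo [Ab]; see also [AFR]. A related phenomenon is the existence of oscillating solutions on the half-line [DRVW].

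*Proof of Theorem A.* It suffices to prove the upper bound, since we may replace $u$ by $-u$. Put $w=\sup u-u$ and $M=\|h\|_\infty$.

By (F3), $w\ge0$ a.e. in $\mathbb R^n$. We have $\int_\Omega w>0$ and $\int_\Omega k(z-z')\,dz'\le C\operatorname{dist}(z,\Omega)^{-2s}$. So (F3) also gives $\eta>0$ such that

$$w(z)\ge\eta\operatorname{dist}(z,\Omega)^{2s}\qquad\text{when }0<\operatorname{dist}(z,\Omega)<1.$$

Every $z_0\in\partial\Omega$ is the vertex of a truncated exterior cone on which $\operatorname{dist}(z,\Omega)$ is comparable to $|z-z_0|$. On this cone, $w(z)k(z_0-z)$ is at least a positive multiple of $|z-z_0|^{-n}$. Hence

$$\int_{\mathbb R^n}w(z)k(z_0-z)\,dz=\infty\qquad\text{for every }z_0\in\partial\Omega.\tag{7}$$

Define

$$A_\varepsilon(z)=\int_{\{z':(z,z')\in Q\}}(w(z')-\varepsilon)^+k(z-z')\,dz'.$$

If $z_j\in\Omega$ tends to a boundary point and $\varepsilon_j\to0$, then $A_{\varepsilon_j}(z_j)\to\infty$ by (7) and Fatou's lemma. Since $\partial\Omega$ is compact and $\int_\Omega w>0$, there are $\delta,\eta'>0$ such that, for $0<\varepsilon<\delta$,

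$$\begin{aligned}A_\varepsilon(z)&\ge M+1&&\text{if }z\in\Omega,\ \operatorname{dist}(z,\partial\Omega)<\delta,\\ A_\varepsilon(z)&\ge\eta'(1+|z|)^{-n-2s}&&\text{if }z\notin\Omega.\end{aligned}\tag{8}$$

Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)\ge\delta\}$. Put

$$v=w-\varepsilon(1-\zeta),\qquad\varphi=v^-.$$

Then $0\le\varphi\le\varepsilon(1-\zeta)$ and $v^+\ge(w-\varepsilon)^+$. Since $\zeta$ vanishes outside $\Omega$, we have $\mathcal E(\zeta,\varphi)=\int_{\mathbb R^n}\varphi\,(-\Delta)^s\zeta$. Also $|(-\Delta)^s\zeta|\le C_\zeta(1+|z|)^{-n-2s}$. By (5) and (1),

$$\int_{\mathbb R^n}\varphi A_\varepsilon\le-\mathcal E(v,\varphi)=\mathcal E(u,\varphi)-\varepsilon\mathcal E(\zeta,\varphi)\le M\int_\Omega\varphi+\varepsilon C_\zeta\int_{\mathbb R^n}\frac{\varphi}{(1+|z|)^{n+2s}}.$$

Choose $\varepsilon<\delta$ with $\varepsilon C_\zeta<\min(1,\eta')$. The function $\varphi$ vanishes outside the two regions in (8), so (8) forces $\varphi=0$ a.e. Thus $w\ge\varepsilon$ a.e. outside $\operatorname{supp}\zeta$. ∎

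*Proof of the Corollary.* A bounded, radially monotone function tends to its supremum or its infimum as $|z|\uparrow R$. By Theorem A, it is constant if it solves (1) with bounded $h$. This proves the first claim.

The minimum $\lambda_+$ is attained, by (F1) and the direct method. If $\lambda_+=\lambda_{\rm rad}$, a minimizer would be a non-constant monotone radial eigenfunction. It would be bounded by Lemma 1, which contradicts the previous paragraph. ∎

## 4. Theorem B: reduction and the compact cases

Put

$$g(t)=f(u_-+t)-(u_-+t),\quad G(t)=\int_0^tg,\quad\theta=u_0-u_-,\quad T=u_+-u_-.$$

Then $g(0)=g(\theta)=0$, $g<0$ on $(0,\theta)$, $g>0$ on $(\theta,T)$, and $g'(\theta)>\lambda_{\rm rad}$. It suffices to find a bounded, non-constant $u\in H_r$ with $0\le u\le T$ in $\Omega$ and

$$\mathcal E(u,v)=\int_\Omega g(u)v\qquad\text{for all }v\in H_r.\tag{9}$$

Indeed, averaging test functions over $O(n)$ extends (9) to all $v\in H$, so $u_-+u$ solves (P).

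To obtain (3), test with $\varphi=(u-\varepsilon)^-$. By (5), for small $\varepsilon$,

$$-C\varepsilon\int_\Omega\varphi\le\int_\Omega g(u)\varphi=\mathcal E(u-\varepsilon,\varphi)\le-\eta\int_\Omega\varphi,$$

with $C,\eta>0$ independent of $\varepsilon$. Hence $\inf u>0$. In the same way $\sup u<T$ if $T$ is finite. Finally, $\int_\Omega g(u)=0$ gives $\inf u<\theta<\sup u$.

Equation (9) is the Euler–Lagrange equation of

$$E(u)=\tfrac12\mathcal E(u)-\int_\Omega G(u).$$

Throughout, $\phi$ is a minimizer for $\lambda_{\rm rad}$. It is bounded and has mean zero. Localizing between $u_\pm$ and lowering the energy in the direction $\phi$ are ideas from [BNW].

### Case (a)

Since $g'(0)\le0$ and $g'(T)\le0$, we can extend $g|_{[0,T]}$ to a $C^1$ function on $\mathbb R$ with $g>0$ on $(-\infty,0)$, $g<0$ on $(T,\infty)$, and $g(t)=-t$ for large $|t|$.

Then $E\in C^2(H_r)$, and $\nabla E$ is the identity minus a compact map with bounded range. In particular, $E$ satisfies the Palais–Smale condition. Testing with $u^-$ and $(u-T)^+$ shows that every critical point satisfies $0\le u\le T$. The constant critical points are $0$, $\theta$ and $T$.

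*The constants $0$ and $T$ are strict local minima.* Let $q=2\chi$. For every $\varepsilon>0$ we have $g'(t)\le\varepsilon+C_\varepsilon|t|^{q-2}$. Write $u=m+v$ with $m=\bar u$. By (F1), for small $\|u\|$,

$$E(u)-E(m)=\tfrac12\mathcal E(v)-\int_\Omega\big(G(m+v)-G(m)-g(m)v\big)\ge\tfrac14\mathcal E(v).$$

Also $E(m)>E(0)$ for small $m\ne0$. Hence $\inf_{\|u\|=\rho}E>E(0)$ for all small $\rho>0$. The same argument applies at $T$.

*There is a path from $0$ to $T$ below the level $E(\theta)$.* Choose a small $\eta>0$ with $g'\ge\lambda_{\rm rad}+\eta$ on $[\theta-2\eta,\theta+2\eta]$. Choose $\xi\in C_c((0,T))$ equal to $1$ on $[\theta-\eta,\theta+\eta]$. Consider the path $t\mapsto t+\varepsilon\xi(t)\phi$, $0\le t\le T$.

For $|t-\theta|\le\eta$ and small $\varepsilon$, Taylor's formula gives

$$E(t+\varepsilon\phi)\le E(t)-\tfrac12\eta\varepsilon^2<E(\theta).$$

For the other $t$, the values $E(t)$ stay below $E(\theta)$ by a fixed amount. So for small $\varepsilon$ the whole path lies below $E(\theta)$.

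The mountain pass theorem now gives a critical point $u$ with

$$\max\{E(0),E(T)\}<E(u)<E(\theta).$$

It is therefore non-constant.

*The second solution.* Suppose that $g'(\theta)$ is not a radial eigenvalue and that $u$ is the only non-constant critical point. We use two known facts about $C^2$ functionals that satisfy the Palais–Smale condition and have gradient of the form identity minus compact.

* An isolated critical point that is a local minimum has local Leray–Schauder degree $1$ [Am].
* Suppose that, at every critical point, the kernel of the Hessian has dimension at most one whenever the Hessian is non-negative. If the critical points at the mountain pass level are isolated, one of them has local degree $-1$ [H].

The hypothesis on the Hessian holds here. If the Hessian is non-negative, an element $v$ of its kernel minimizes its quadratic form. Such a $v$ cannot change sign in $\Omega$, since otherwise $\mathcal E(|v|)<\mathcal E(v)$. So the kernel contains no nonzero element of mean zero.

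The point $\theta$ is nondegenerate, so its local degree is $\pm1$. The degree on a large ball is $1$. Additivity gives $1=1+1-1\pm1$, a contradiction.

### Case (b)

We may assume $T=\infty$. Let $m=\max_{[0,\theta]}|g|$. By (F2) there is $C_0$ with $\|u-\bar u\|_\infty^2\le C_0\mathcal E(u)$ on $H_r$. Put $K=\theta+4C_0m|\Omega|$.

Modify $g$ on $(K,\infty)$ to a $C^1$ function $\tilde g$ whose first zero after $\theta$ is $K+1$. Let $u$ be any solution given by case (a) for $\tilde g$. Since $\tilde g(u)\ge-m$ and $\int_\Omega\tilde g(u)=0$, we have $\int_\Omega|\tilde g(u)|\le2m|\Omega|$. Therefore

$$\|u-\bar u\|_\infty^2\le C_0\int_\Omega\tilde g(u)(u-\bar u)\le2C_0m|\Omega|\,\|u-\bar u\|_\infty.$$

As $\inf u<\theta$, this gives $u\le K$. So $u$ solves (9) for the original $g$. This proves both assertions in case (b).

### Case (c) in an annulus or for $n=1$

Under (c) we have $T=\infty$ and

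$$tg'(t)\ge\kappa g(t),\qquad tg(t)\ge(\kappa+1)G(t)\qquad(t\ge0).\tag{10}$$

The second inequality follows by integrating the first. Also $G(t)\ge\eta t^{\kappa+1}-C$ for some $\eta>0$.

By case (b) we may assume $s\le1/2$. Extend $g$ to $t<0$ as in case (a). By (F2), $H_r$ embeds compactly in $L^q(\Omega)$, with $q$ as in (c). The function $g(t)+t$ vanishes near $-\infty$. By (10), it satisfies the Ambrosetti–Rabinowitz condition at $+\infty$ with any exponent in $(2,\kappa+1)$. So $E$ satisfies the Palais–Smale condition.

Repeat the mountain pass argument of case (a) with this $q$, ending the path at a large constant of negative energy. It gives a non-constant solution $u\ge0$ of (9). By Hölder's inequality and (4), $V=C(1+u^{q-2})$ satisfies (6). Hence $u$ is bounded by Lemma 1.

## 5. Theorem B: the ball in dimension $n\ge2$ under (c)

In this case $E$ need not be finite on $H_r$, because radial functions can concentrate at the origin.

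### 5.1 Stretching a shell onto the ball

Write radial functions in the volume variable $x=(|z|/R)^n\in(0,\infty)$. The ball becomes $(0,1)$, and Lebesgue measure becomes $|\Omega|\,dx$. We assign the energy of each pair of points to the inner point:

$$\mathcal E(u)=|\Omega|\int_0^1d_u(x)\,dx,\qquad d_u(x)=\int_x^\infty(u(x)-u(y))^2J(x,y)\,dy.$$

Here $J(x,y)$ is $|\Omega|$ times the mean of $k(Rx^{1/n}\omega-Ry^{1/n}e_1)$ over $\omega\in S^{n-1}$. For a shell $S=(a,b)$ we have $[u]_S^2\le C\int_a^bd_u$.

For an interval $A=(a,b)\subset(0,1)$ of length $\ell$, define

$$u_A(x)=u(a+\ell x),\qquad x>0.$$

Put $\sigma=2s/n$.

**Lemma 2.** *For a.e. $x\in(0,1)$ we have $d_{u_A}(x)\le\ell^\sigma d_u(a+\ell x)$. In particular $u_A\in H_r$ whenever $u\in H_r$.*

*Proof.* Let $\nu=n/2\ge1$. For $0<x<y$ put $t=(x/y)^{1/\nu}\in(0,1)$. Then

$$J(x,y)=Cy^{-1-\sigma}\Phi(t),$$

where $\Phi(t)$ is the mean of $|z|^{-n-2s}$ over the sphere with centre $e_1$ and radius $\sqrt t$.

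With $(\cdot)_j$ denoting the rising factorial,

$$\Delta^j|z|^{-n-2s}=4^j(\nu+s)_j(1+s)_j|z|^{-n-2s-2j}.$$

Pizzetti's expansion of spherical means therefore gives

$$\Phi(t)=\sum_{j\ge0}b_jt^j,\qquad b_j=\frac{(\nu+s)_j(1+s)_j}{(\nu)_j\,j!}\qquad(0\le t<1).$$

These coefficients satisfy $(j+1)b_{j+1}\ge(j+1+s)b_j$. Hence $(1-t)\Phi'\ge(1+s)\Phi$. Bernoulli's inequality gives $t(t^{-\nu}-1)/\nu\ge1-t$. It follows that

$$y(\partial_x+\partial_y)\log J=\frac{t(t^{-\nu}-1)}{\nu}\,\frac{\Phi'(t)}{\Phi(t)}-1-\sigma\ge s-\sigma\ge0.$$

So $J$ does not decrease when both arguments are translated to the right. It is also homogeneous of degree $-1-\sigma$. Therefore

$$J(x,y)=\ell^{1+\sigma}J(\ell x,\ell y)\le\ell^{1+\sigma}J(a+\ell x,a+\ell y).$$

Insert this in the definition of $d_{u_A}$ and substitute $y'=a+\ell y$. ∎

The eigenfunction $\phi$ is not monotone, but it has the following weaker property.

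**Lemma 3.** *After replacing $\phi$ by $-\phi$ if necessary, $\int_x^1\phi>0$ for all $x\in(0,1)$.*

*Proof.* Suppose $\int_b^1\phi=0$ for some $b\in(0,1)$. Then $\phi_A$ has mean zero both for $A=(0,b)$ and for $A=(b,1)$. By the definition of $\lambda_{\rm rad}$ and Lemma 2,

$$\lambda_{\rm rad}\int_A\phi^2\le|A|^\sigma\int_Ad_\phi$$

for both intervals. Adding gives $\lambda_{\rm rad}\int_0^1\phi^2<\int_0^1d_\phi$, which is false. So the continuous function $x\mapsto\int_x^1\phi$ has no zero in $(0,1)$. ∎

### 5.2 Nehari inequalities on all outer shells

Extend $g$ to an odd $C^1$ function on $\mathbb R$. Put

$$\alpha=\frac12-\frac1{\kappa+1}>0,\qquad W(t)=\frac{tg(t)}{\kappa+1}-G(t),\qquad\gamma=W(\theta)=-G(\theta)>0.$$

By (10), $W$ is even, non-negative, and non-decreasing on $[0,\infty)$. For $u\in H_r$ define the densities

$$i_u=\alpha d_u+W(u),\qquad p_u=ug(u)-d_u.$$

They satisfy

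$$i_u-\frac{p_u}{\kappa+1}=\frac12d_u-G(u).\tag{11}$$

Set

$$I(u)=\int_0^1i_u\in[0,\infty],\qquad P_u(x)=\int_x^1p_u\quad(0<x\le1).$$

By (F2), $P_u$ is finite and continuous on $(0,1]$. We minimize $I$ over

$$\mathcal K=\big\{u\in H_r:\ \text{for every }x\in(0,1),\ P_u(x)\ge0\text{ and }u\not\equiv0\text{ on }(x,1)\big\}.$$

This set contains the constant $\theta$. Let $c=\inf_{\mathcal K}I$.

**Lemma 4.** *Let $u\in H_r$ and $0\le a<b\le1$. Suppose that, for every $x\in(a,b)$, we have $P_u(x)\ge P_u(b)$ and $u\not\equiv0$ on $(x,b)$. Then*

$$c(b-a)\le\int_a^bi_u-\alpha\big(1-(b-a)^\sigma\big)\int_a^bd_u\le\int_a^bi_u.$$

*The condition $u\not\equiv0$ on $(x,b)$ is automatic when $P_u(x)>P_u(b)$.*

*Proof.* Let $A=(a,b)$ and $\ell=b-a$. By Lemma 2,

$$\ell P_{u_A}(x)\ge P_u(a+\ell x)-P_u(b)\ge0.$$

So $u_A\in\mathcal K$. By Lemma 2 again,

$$c\ell\le\ell I(u_A)\le\int_a^b\big(\alpha\ell^\sigma d_u+W(u)\big).$$

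For the last statement, note that $p_u\le0$ wherever $u=0$. ∎

### 5.3 Construction of the solution

**Step 1: $c<\gamma$.** Take $\phi$ as in Lemma 3, and let $u=\theta+\varepsilon(\phi+m)$ with $|m|\le1$. As $\varepsilon\downarrow0$,

$$P_u(x)=\varepsilon\,\theta g'(\theta)\int_x^1(\phi+m)+o(\varepsilon),$$

uniformly in $x\in[0,1]$ and in $m$. By the intermediate value theorem we can choose $m=m_\varepsilon\to0$ with $P_u(0)=0$.

Let $(a,b)$ be the component of $\{P_u>0\}$ that contains $1/2$. Then $P_u(a)=P_u(b)=0$. By Lemma 3, $a\to0$ and $b\to1$ as $\varepsilon\to0$. Lemma 4 and (11) give

$$c(b-a)\le\int_a^b\Big(\frac12d_u-G(u)\Big)=\gamma(b-a)+\frac{\varepsilon^2}2\Big[\big(\lambda_{\rm rad}-g'(\theta)\big)\int_0^1\phi^2+o(1)\Big].$$

The bracket is negative for small $\varepsilon$, so $c<\gamma$.

**Step 2: the infimum is attained.** Fix $c_1\in(c,\gamma)$. If $I(v)\le c_1$, then $\int_0^1d_v\le c_1/\alpha$, and the set $\{x\in(0,1):|v|<\theta\}$ has measure at least $1-c_1/\gamma>0$. The Poincaré inequality then bounds the mean of $v$. Thus

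$$\{v\in H_r:I(v)\le c_1\}\quad\text{is bounded in }H.\tag{12}$$

So a minimizing sequence $u_j\in\mathcal K$ has a subsequence converging weakly to some $u\in H_r$. Fix a shell $S=(x,1)$ with $x>0$. By (F2), the integrals $\int_Su_jg(u_j)$ and $\int_SW(u_j)$ converge to the corresponding integrals of $u$. The convex continuous functional $v\mapsto\int_Sd_v$ is weakly lower semicontinuous. Hence $P_u(x)\ge0$ and $\int_Si_u\le c$. Letting $x\to0$ gives $I(u)\le c$.

It remains to exclude that $u\equiv0$ on some such shell $S$. Suppose this happens.

If $s>1/2$, then $u_j\to0$ uniformly on $S$. Since $u_j\not\equiv0$ on $S$, we get $\int_Su_jg(u_j)<0$ for large $j$. This contradicts $P_{u_j}(x)\ge0$.

If $s\le1/2$, let $m_j$ be the mean of $u_j$ on $S$, and let $\delta_j=\|u_j-m_j\|_{L^q(S)}$. Both tend to $0$. We have $tg(t)\le0$ for $|t|\le\theta$. So $tg(t)\le C|t-m_j|^q$ for all $t$, once $|m_j|\le\theta/2$. By (F2) and $P_{u_j}(x)\ge0$,

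$$\delta_j^2\le C\int_Sd_{u_j}\le C\int_Su_jg(u_j)\le C'\delta_j^q.$$

Since $q>2$, this forces $\delta_j=0$ for large $j$. Then $u_j$ is a small nonzero constant on $S$, which again contradicts $P_{u_j}(x)\ge0$.

So $u\in\mathcal K$ and $I(u)=c$. Since $d_{|u|}\le d_u$, we may assume $u\ge0$. If $u$ were a constant $m$ on $(0,1)$, the constraints would give $m\ge\theta$ and hence $I(u)\ge\gamma$. Therefore $u$ is non-constant and

$$\int_0^1d_u>0.\tag{13}$$

**Step 3: there is no concentration at the origin.** Lemma 4 on $(b,1)$ gives $\int_b^1i_u\ge c(1-b)$. Subtracting from $I(u)=c$, we get

$$\int_0^bi_u\le cb\qquad(0<b\le1).\tag{14}$$

By Lemma 2 this implies $I(u_{(0,b)})\le c$. So the functions $u_{(0,b)}$ are bounded in $H$, uniformly in $b$, by (12). Apply (F2) to them on the fixed shell $(1/2,1)$. With $C$ independent of $b$, we obtain

$$\|u\|_{L^\infty(b/2,b)}\le C\quad\text{if }s>\tfrac12,\qquad\int_{b/2}^bu^q\le Cb\quad\text{if }s\le\tfrac12.\tag{15}$$

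Let $X=H_r\cap L^\infty(\Omega)$ if $s>1/2$, and $X=H_r\cap L^q(\Omega)$ if $s\le1/2$. Then $u\in X$ by (15). The maps $v\mapsto i_v$ and $v\mapsto p_v$ are differentiable from $X$ to $L^1(0,1)$.

**Step 4: $P_u>0$ on $(0,1)$.** Suppose $P_u(b)=0$ for some $b\in(0,1)$.

The function $u$ cannot vanish identically on an interval $(x,b)$. If it did, then $d_u>0$ there, because $u\not\equiv0$ on $(b,1)$. This would give $P_u(x)<0$.

So Lemma 4 applies to both $(0,b)$ and $(b,1)$. Adding the two inequalities and using (13), we get the contradiction

$$c\le c-\alpha(1-b^\sigma)\int_0^bd_u-\alpha\big(1-(1-b)^\sigma\big)\int_b^1d_u<c.$$

**Step 5: the Euler–Lagrange equation.** On $X$ define $N(v)=P_v(0)=\int_0^1p_v$. Then $N(u)\ge0$. We claim that, for $v\in X$,

$$N(u)>0\ \text{ or }\ N'(u)v>0\quad\Longrightarrow\quad I'(u)v\ge0.\tag{16}$$

Put $u_\varepsilon=u+\varepsilon v$ with $\varepsilon\downarrow0$. In $L^1(0,1)$ we have

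$$p_{u_\varepsilon}=p_u+\varepsilon p^*+o(\varepsilon),\qquad i_{u_\varepsilon}=i_u+\varepsilon i^*+o(\varepsilon),$$

where $\int_0^1p^*=N'(u)v$ and $\int_0^1i^*=I'(u)v$. In particular

$$P_{u_\varepsilon}(x)=P_u(x)+\varepsilon\int_x^1p^*+o(\varepsilon)\qquad\text{uniformly on }[0,1].$$

Recall that $P_u\ge0$. Under either hypothesis in (16), there is therefore $x_0>0$ such that $P_{u_\varepsilon}>0$ on $[0,x_0]$ for all small $\varepsilon$.

Let $b_\varepsilon\le1$ be the first zero of $P_{u_\varepsilon}$. By Step 4, $b_\varepsilon\to1$. Apply Lemma 4 to $u_\varepsilon$ on $(0,b_\varepsilon)$, and then (14):

$$\int_0^{b_\varepsilon}i_{u_\varepsilon}\ge c\,b_\varepsilon\ge\int_0^{b_\varepsilon}i_u.$$

Subtract, divide by $\varepsilon$, and let $\varepsilon\to0$. This gives $\int_0^1i^*\ge0$ and proves (16).

By (13),

$$I'(u)u=\int_0^1\big(2\alpha d_u+uW'(u)\big)>0.$$

So (16) with $v=-u$ shows that $N(u)=0$. Using this and (10), we find

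$$N'(u)u=\int_0^1\big(u^2g'(u)+ug(u)-2d_u\big)\ge(\kappa-1)\int_0^1d_u>0.$$

If $N'(u)v=0$, apply (16) to $\pm v+\delta u$ and let $\delta\downarrow0$. This gives $I'(u)v=0$. Hence $I'(u)$ is a multiple of $N'(u)$.

By (11), $E/|\Omega|=I-N/(\kappa+1)$ on $X$. So $E'(u)=\mu N'(u)$ for some $\mu\in\mathbb R$. Since $E'(u)u=-|\Omega|N(u)=0$ and $N'(u)u>0$, we conclude that $\mu=0$. Thus (9) holds for all $v\in X$.

**Step 6: boundedness.** For $s>1/2$ this is (15). Let $s\le1/2$, and choose $V=C(1+u^{q-2})$ with $|g(u)|\le Vu$.

By (15), the functions $V_{(0,b)}$ are bounded in $L^{q/(q-2)}(1/2,1)$, uniformly in $b$. Given $\psi\in H_r$, apply Hölder's inequality and (4) to $\psi_{(0,b)}$ on $(1/2,1)$. Scaling back with Lemma 2 gives

$$\int_{b/2}^bV\psi^2\le C\varepsilon\int_{b/2}^bd_\psi+C\varepsilon^{-\beta}\int_{b/2}^b\psi^2,$$

with $C$ independent of $b$. Summing over $b=2^{-j}$, $j\ge0$, and renaming $\varepsilon$ yields (6). The test functions in Lemma 1 belong to $X$, so $u$ is bounded.

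Finally, $X$ is dense in $H_r$ by truncation, and $g(u)$ is bounded. So (9) holds for all $v\in H_r$. By the reduction in Section 4, this completes the proof of Theorem B. ∎
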